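# The Haake-Lewenstein-Wilkens distribution of the Edwards-Anderson model: rigorous Peierls and Thouless estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Haake-Lewenstein-Wilkens (HLW) distribution $P(\tau)$ is the disorder-averaged law of the overlap field of two spin glass replicas. Lewenstein *et al.* (arXiv:2203.02914) estimated it by saddle point and mean field approximations. They found an area law for a flat domain wall at low temperature and inferred spin glass order for $d\ge2$. We replace these approximations by proofs, for Gaussian couplings in every dimension $d\ge 2$. We show that $P$ satisfies a Peierls condition at every temperature. At inverse temperature $\alpha\ge1$ on a torus of $N$ sites, a configuration with $n$ separate contractible contours of total area $|W|$ has $-\ln P\asymp 1+N/\alpha+|W|+n\ln\alpha$. The area law is therefore correct, but its predicted temperature dependence is not, and it does not imply order. The mean field threshold $\alpha_T=1/(2\sqrt d)$ is exact as $d\to\infty$, in a different role: there the HLW Hamiltonian ceases to agree with that of the Ising ferromagnet. We do not decide whether spin glass order exists.

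## I. INTRODUCTION

*Spin glass problem.* It is still unknown whether the nearest neighbor Edwards-Anderson (EA) model [1] orders at positive temperature in any fixed dimension [2]. Order has recently been proved for long range couplings [3], and the EA free energy is known to approach the Sherrington-Kirkpatrick one as $d\to\infty$ [4]. Here we study the short range model through its overlap field.

*HLW approach.* Let $\Lambda$ be a product of $d\ge2$ paths or cycles, each with $L\ge4$ sites. It has $N=L^d$ sites and a bond set $B$. The *torus* is a product of cycles. In the *cylinder* the first factor is a path and the others are cycles.

For a bond $e=\langle ij\rangle$ write $\sigma_e=\sigma_i\sigma_j$. The Gibbs weight is $\exp(\alpha\sum_eK_e\sigma_e)/Z(K)$, where the $K_e$ are independent standard Gaussians and $\alpha=\beta\Delta$. We denote their law by $\gamma$, the disorder average by $\mathbb E$, and the thermal average by $\langle\cdot\rangle$. HLW [5] observed that the overlaps $\tau_i=\sigma_i\sigma_i'$ of two replicas have the averaged law

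$$P(\tau)=2^N\,\mathbb E\Big[\exp\Big(\alpha\sum_eK_e(1+\tau_e)\Big)\Big/Z(K)^2\Big].\tag{1}$$

Put $P_+=P(\tau\equiv1)$. The HLW Hamiltonian and the wall of $\tau$ are

$$H(\tau)=\ln\frac{P_+}{P(\tau)},\qquad W=\partial\tau=\{e:\tau_e=-1\}.$$

The effective Hamiltonian was studied by high temperature series and by simulation in [5, 6].

*Saddle point predictions.* Ref. [7] treats (1) at large $\alpha$ by Laplace's method combined with mean field theory. It makes three predictions.

1. The bulk term $N^{-1}\ln P_+$ tends to $-\infty$ logarithmically.
2. Beyond $\alpha_T=1/(2\sqrt d)$ the mean field solution is magnetized.
3. The cost $\delta$ of one flat wall on the cylinder is positive, proportional to $L^{d-1}$, and grows rapidly with $\alpha$.

The last point is read there as evidence of order, even for $d=2$. The authors were unable to apply Peierls' argument, and they ask whether their approximation can be controlled rigorously.

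*Related rigorous work.* The closest result we know is due to Chatterjee [8]. He proves that, in the ground state, overturning a prescribed region costs an energy proportional to its boundary, except with exponentially small probability. This does not give the ratio $P(\tau)/P_+$ at positive temperature, where $P_+$ is itself exponentially small in $N$.

The law of the couplings in the gauge of one Gibbs sample is Nishimori's correlated disorder [9]. Its log-concavity is used in recent work such as [4, 10]. The log-concavity of the integrand in (1) was noticed in [7].

*Present work.* We prove two-sided bounds on $H(\tau)$ for every configuration and temperature (Theorem 1). We determine the low temperature behavior of $P(\tau)$ (Theorem 2), and deduce that of $\delta$. Finally we identify the meaning of $\alpha_T$ (Theorem 3). To our knowledge these are the first rigorous results of this kind for $d\ge2$.

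Unless indicated otherwise, $c,C>0$ depend only on $d$, and $\asymp$ means equality up to such constants.

## II. THE DISORDER AVERAGE WITHOUT A SADDLE POINT

*Gauge-fixed couplings.* For a set of bonds $S$ write $K(S)=\sum_{e\in S}K_e$. Define

$$R(K)=Z(K)e^{-\alpha K(B)}=\sum_\sigma e^{-2\alpha K(\partial\sigma)}\ge1 .$$

Then $P(\tau)=2^N\,\mathbb E[R^{-2}e^{-2\alpha K(W)}]$. We use two probability measures,

$$d\mu_1=2^NR^{-1}d\gamma,\qquad d\mu_2=2^NP_+^{-1}R^{-2}d\gamma,$$

with expectations $\mathbb E_1$ and $\mathbb E_2$.

Let $J$ have law $\gamma$ and let $\sigma$ be a Gibbs sample for $J$. By gauge invariance, $\mu_1$ is the law of $K_e=J_e\sigma_e$, and $1/R(K)$ is the Gibbs weight of $\sigma$. In particular, under $\mu_1$ the $|K_e|$ are moduli of independent standard Gaussians. The measure $\mu_2$ is the same law conditioned on a second replica coinciding with the first.

*Log-concavity.* The function $\ln R$ is convex. We use two classical facts.

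* Marginals of log-concave functions are log-concave (Prékopa [11]).
* If $d\nu\propto e^{-V}d\gamma$ with $V$ convex, then $\mathrm{Var}_\nu(v\cdot K)\le|v|^2$ for every vector $v$ (Brascamp-Lieb [12]).

Gaussian integration by parts gives

$$M_e:=\mathbb E_2K_e=2\alpha\,\mathbb E_2\big(1-\langle\sigma_e\rangle\big)\in[0,4\alpha].\tag{2}$$

Thus $\mathbb E_2K_e^2\le1+M_e^2$. On the torus all $M_e$ have a common value $M$.

*Entropy.* On any graph with $N$ sites and $k$ connected components,

$$\mathbb E_1\ln R\le k\ln2+N/\alpha .\tag{3}$$

Indeed, the left side is the mean Gibbs entropy. A configuration is determined by one spin per component and by the variables $\sigma_e$ on a spanning forest. Each $\sigma_e$ feels a field $\alpha J_e+h$, with $h$ independent of $J_e$. The entropy of a spin, integrated over its field, equals $\pi^2/6$. So $\sigma_e$ has mean entropy at most $\pi^2/(6\sqrt{2\pi}\,\alpha)<1/\alpha$, and subadditivity gives (3).

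Since $P_+=\mathbb E_1R^{-1}$, Jensen's inequality yields

$$-\ln P_+\le\ln2+N/\alpha .\tag{4}$$

The bulk term therefore tends to $0$ as $\alpha\to\infty$, and not to $-\infty$.

## III. PEIERLS AND THOULESS APPROACHES

*Peierls approach.* From now on $\tau$ is not constant. Let $\bar M$ be the average of $M_e$ over $e\in W$.

**Theorem 1.** *For every $\alpha>0$ and every $\tau$,*

$$\tfrac12\bar M^2\le\frac{H(\tau)}{|W|}\le2\alpha\bar M-\tfrac12\bar M^2\le2\alpha^2 .\tag{5}$$

*On the torus, $c\min(1,\alpha)\le M\le2\sqrt{(\ln2)/d}$, and hence*

$$c\min(1,\alpha^2)\,|W|\le H(\tau)\le C\min(\alpha,\alpha^2)\,|W| .$$

*On every $\Lambda$ one has $\bar M\ge c(\alpha)>0$, independently of $L$ and $\tau$. Moreover $\bar M\ge c\min(1,\alpha)$ if $\alpha\le1$ or $\alpha\ge N/|W|$.*

*Proof.* Define

$$\psi(\lambda)=\ln\mathbb E\big[R^{-2}e^{-(2-\lambda)\alpha K(W)}\big].$$

The function $R^{-2}e^{-2\alpha K(W)}=Z^{-2}e^{2\alpha K(B\setminus W)}$ is unchanged when all couplings in $W$ are reversed, because this is a gauge transformation. So $\psi$ is even.

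We have $H=\psi(2)-\psi(0)$, $\psi'(0)=0$ and $\psi'(2)=\alpha\bar M|W|$. By Brascamp-Lieb, $0\le\psi''\le\alpha^2|W|$. Consequently $\bar M\le2\alpha$, and for $0\le\lambda\le2$,

$$\max\{0,\bar M-\alpha(2-\lambda)\}\le\frac{\psi'(\lambda)}{\alpha|W|}\le\min\{\alpha\lambda,\bar M\}.$$

Integration gives (5).

On the torus $|B|=dN$. Using $R\ge1$ and then Jensen's inequality under $\mu_2$,

$$1\ge\mathbb E\big[R^{-2}e^{MK(B)-dNM^2/2}\big]\ge2^{-N}P_+e^{dNM^2/2}.\tag{6}$$

Since $H\ge0$, we have $P_+\ge2^{-N}$. This gives the upper bound on $M$.

For the lower bounds, fix $e$ and an endpoint $i$ of $e$. Let $S_e$ be the sum of $|K_f|$ over the other bonds at $i$. As a function of $x=K_e$, the thermal probability that $\sigma_e=1$ is

$$w(x)=\big(1+e^{-2(\alpha x+h)}\big)^{-1}.$$

Flipping the spin $i$ shows that $|h|\le\alpha S_e$.

Given the other couplings, the $\mu_2$-density of $x$ is proportional to $\varphi(x)w(x)^2$, where $\varphi$ is the standard Gaussian density. Since $w\le1$, Eq. (2) gives $M_e\ge4\alpha\,\mathbb E_2\int\varphi\,w^2(1-w)\,dx$. Restricting the integral to $|x+h/\alpha|\le\min(1,1/\alpha)$, we get

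$$M_e\ge c\min(1,\alpha)\,\mathbb E_2\,\varphi(S_e+1).$$

Let $A$ be the average of $\mathbb E_2S_e$ over $W$. By Markov's inequality,

$$\bar M\ge c\min(1,\alpha)\,\varphi(2A+1).$$

It remains to bound $A$. We have $\mathbb E_2|K_f|\le1+M_f$. Hence $A\le C$ on the torus, and $A\le2d(1+4\alpha)$ in general.

Finally, let $U$ be the sum of $|K_f|$ over all bonds touching $W$. Since $d\mu_2/d\mu_1\le1/P_+$, the entropy inequality and (4) give

$$\mathbb E_2U\le\ln\mathbb E_1e^U-\ln P_+\le C|W|+N/\alpha .$$

So $A\le C$ also when $\alpha\ge N/|W|$. ∎

The theorem shows why Laplace's method fails. In the present units the bulk saddle point of [7] lies at $K_e=O(\alpha^{-1}\ln\alpha)$. The actual mean of $K_e$ under the integrand stays bounded away from zero.

*Domains and sheets.* The low temperature behavior involves three integers attached to $\tau$.

* The *domains* are the components of $\Lambda$ after the bonds of $W$ are deleted. Their number is $k$.
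* The number of pairs $p$ of adjacent domains is $b$. We write $W_p$ for the bonds joining the pair $p$. The domains and adjacent pairs form a connected graph $Q$.
* Two wall bonds are *linked* if they are the only wall bonds of some plaquette. The connected classes under linking are the *sheets*. Their number is $s$.

Linked bonds join the same two domains, so $k-1\le b\le s\le|W|$.

Call a set of bonds a *cut* if it has the form $\partial\rho$, or equivalently if it meets every closed loop an even number of times. Call $\tau$ *regular* if every sheet is a cut. This holds whenever no plaquette has four wall bonds and no sheet winds around $\Lambda$. For regular $\tau$, each sheet is a whole $W_p$ and $p$ is a bridge of $Q$. Then $Q$ is a tree, and $k-1=b=s$ is the number of contours.

**Theorem 2.** *Let $\alpha\ge1$.*

*(a) On every $\Lambda$,*

$$(k-1)\ln\alpha-|W|\ln2\;\le\; H(\tau)\;\le\;-\ln P(\tau)\;\le\; s\ln\alpha+C\big(|W|+N/\alpha\big).$$

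*(b) On the torus, $|H(\tau)-b\ln\alpha|\le C|W|^3$, uniformly in $L$.*

*(c) On the torus, $-\ln P_+\asymp1+N/\alpha$.*

The proof is in Sec. IV. Combining Theorems 1 and 2, every regular configuration on the torus with $n$ contours satisfies

$$\boxed{\,-\ln P(\tau)\asymp1+\frac N\alpha+|W|+n\ln\alpha\,}\qquad(\alpha\ge1).\tag{7}$$

*Thouless argument.* Take the flat wall in the middle of the cylinder. It has $k=2$, $b=s=1$ and $|W|=L^{d-1}$. Its cost is the quantity $\delta$ of [7], and the two theorems give the following.

**Corollary.** *For every $d\ge2$ and every $\alpha>0$,*

$$c(\alpha)L^{d-1}\le\delta\le2\alpha^2L^{d-1}.$$

*For $\alpha\le1$, $\delta\asymp\alpha^2L^{d-1}$. For $\alpha\ge L$,*

$$\delta=\ln\alpha+O(L^{d-1}),\qquad\delta\asymp\ln\alpha+L^{d-1}.$$

So at fixed $L$, in the limit where the saddle point was expected to become exact, the coefficient of the area stays bounded.

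The area law also holds for $2d\alpha<1$. There the standard self-avoiding walk bound [13] shows that $\mathbb E|\langle\sigma_i\sigma_j\rangle|$ decays exponentially. Hence $\delta>0$ cannot be a criterion for order. In particular, it is no evidence for a transition in two dimensions.

*Summing over all walls.* The missing ingredient is the entropy of the wall. To see this, contract each end layer of the cylinder to a single spin. Let $\eta$ be the product of the two end spins, and put $q=\mathbb E\langle\eta\rangle^2$. The overlaps at the two ends agree with probability $(1+q)/2$.

The function $f=\langle\eta\rangle$ is odd in the couplings of the flat wall, and $|\partial f/\partial K_e|\le\alpha(1-f^2)$. Apply Pisier's Gaussian inequality $\mathbb E|f-\mathbb Ef|\le\sqrt{\pi/2}\,\mathbb E|\nabla f|$ [14] to those couplings. It gives $q\le\alpha\sqrt{\pi L^{d-1}/2}\,(1-q)$, that is,

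$$\ln\frac{\text{Prob(ends agree)}}{\text{Prob(ends disagree)}}\le\ln\Big(1+\alpha\sqrt{2\pi L^{d-1}}\Big).\tag{8}$$

This is a version of the known stiffness bound [15]. The flat wall still costs $c(\alpha)L^{d-1}$ in this geometry, because the proof of that bound uses only the degrees near $W$. Thus the entropy of rough walls cancels the area law, and the flat wall carries an exponentially small share of their total weight.

## IV. HIGH $\alpha$ REGIME

*Decoupled domains.* We now prove Theorem 2. A subscript $0$ refers to the graph with $W$ deleted, and $P_0=2^N\mathbb ER_0^{-2}$. Eq. (1) can be written as $P(\tau)=2^N\mathbb E\tilde R^{-2}$, with

$$\tilde R=\sum_\sigma\exp\Big(-2\alpha K(\partial\sigma\setminus W)+\alpha\sum_{e\in W}K_e\sigma_e\Big)=R_0Y,\qquad Y=\Big\langle e^{\alpha\sum_{e\in W}K_e\sigma_e}\Big\rangle_0 .\tag{9}$$

If all couplings in $W$ are nonnegative, then $R\le R_0$. Therefore

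$$P_0\le2^{|W|}P_+ .\tag{10}$$

*Lower bounds on $H$.* The measure $\langle\cdot\rangle_0$ is invariant under flipping any domain. In particular, $Y^{-2}$ is an even log-concave function of the wall couplings.

Choose a spanning tree of $Q$ and one bond in $W_p$ for each of its edges $p$. Integrate $Y^{-2}$ over these $k-1$ couplings. By Prékopa's theorem the result is even and log-concave in the remaining wall couplings, so it is largest when they vanish.

When they vanish, $Y=\prod\cosh(\alpha K_e)$ over the chosen bonds. Since $\mathbb E\cosh^{-2}(\alpha K_e)\le1/\alpha$, we obtain $P(\tau)\le P_0\,\alpha^{-(k-1)}$. With (10), this is the lower bound in (a).

For (b), put $X_p=\sum_{e\in W_p}K_e\sigma_e$. Averaging over the domain flips $\rho$ gives

$$Y=\langle\Xi\rangle_0,\qquad\Xi=2^{-k}\sum_\rho\exp\Big(\alpha\sum_p\rho_pX_p\Big),$$

where $\rho_p$ is the product of the signs of the two domains in $p$.

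The average of $\sum_{p'}\rho_{p'}X_{p'}$ over all $\rho$ with $\rho_p=\operatorname{sign}X_p$ equals $|X_p|$. Hence

$$\Xi\ge2^{-k}\exp\Big(\alpha\max_p|X_p|\Big)\ge2^{-k}\exp\Big(\frac\alpha b\sum_p|X_p|\Big).$$

For fixed $\sigma$, the $X_p$ are independent Gaussians of variance at least one. From $Y^{-2}\le\langle\Xi^{-2}\rangle_0$ we get $P(\tau)\le P_0\,4^k(b/\alpha)^b$. With (10), this proves the lower bound in (b).

*Gluing the domains.* For the upper bound in (a), we must make the wall nearly free without making any part of it favorable. We take the wall couplings to be the divergence of a bounded flow along each sheet, and we strengthen the neighboring bonds.

Let $F$ be the set of bonds outside $W$ that share a plaquette with a wall bond. Then $|F|\le C|W|$. In each sheet choose a root bond $r$ and a spanning tree of links. Let $\mathcal A$ be the set of wall couplings of the form

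$$K_W=\sum_{\text{tree links }ee'}f_{ee'}(\mathbf 1_e-\mathbf 1_{e'})+\sum_rx_r\mathbf 1_r,\qquad|f_{ee'}|\le1,\quad|x_r|\le1/\alpha .$$

Removing leaves one at a time shows that this linear parametrization has determinant $\pm1$. On $\mathcal A$ we have $|K_e|\le2d$. Therefore

$$\gamma(\mathcal A)\ge(2\varphi(2d))^{|W|}\alpha^{-s}.$$

Suppose $e,e'$ are linked by a plaquette whose other bonds are $g,g'\in F$. Then $\sigma_e\sigma_{e'}=\sigma_g\sigma_{g'}$, so $\sigma_e\ne\sigma_{e'}$ forces $g$ or $g'$ to lie in $\partial\sigma$. Each bond belongs to at most $t=2(d-1)$ plaquettes. Hence, on $\mathcal A$ and for every $\sigma$,

$$\sum_{e\in W}K_e\sigma_e\le2t\,|\partial\sigma\cap F|+s/\alpha .$$

By (9), this implies $\tilde R(K+t\mathbf 1_F)\le e^sR_0(K)$.

Now use the Gaussian shift formula

$$\mathbb E\,\Phi(K)=\mathbb E\big[\Phi(K+t\mathbf 1_F)\,e^{-tK(F)-t^2|F|/2}\big].\tag{11}$$

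Writing $\mathbb E_{1,0}$ for the expectation under $\mu_1$ of the decoupled graph, we find

$$P(\tau)\ge e^{-2s}\gamma(\mathcal A)\,\mathbb E_{1,0}\big[R_0^{-1}e^{-tK(F)-t^2|F|/2}\big].$$

Apply Jensen's inequality, the bound (3), and $\mathbb E_{1,0}K_g\le1$. The last expectation is at least $\exp(-k\ln2-N/\alpha-C|W|)$. This completes the proof of (a).

The upper bound in (b) needs a variant of this construction with no volume term. It is given in Appendix A.

*Bulk term.* The upper bound in (c) is (4), and $P_+\le1/2$ by symmetry. It remains to show $-\ln P_+\ge cN/\alpha$.

The function $n\mapsto\ln(2^N\mathbb ER^{-n})$ is convex and vanishes at $n=1$. Its value at $n=2$ is therefore at most its derivative there:

$$\ln P_+\le-\mathbb E_2\ln R .$$

Choose at least $N/(2d+1)$ pairwise nonadjacent sites. For each of them let $v_i=\exp(-2\alpha\sum_{e\ni i}K_e)$. Then $R\ge\prod_i(1+v_i)$.

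Part (b), applied to a single overturned site, gives $\mathbb E_2v_i\ge c/\alpha$. The measure $v_i\,d\mu_2$ is invariant under the gauge flip at $i$, which sends $v_i$ to $1/v_i$. So half of its mass lies on $\{v_i\le1\}$, where $\ln(1+v_i)\ge v_i\ln2$. Thus $\mathbb E_2\ln(1+v_i)\ge c/\alpha$, and summing over $i$ proves (c). ∎

## V. THE TRANSITION AT MODERATE $\alpha$

*Statement.* We work on the torus, and put

$$a=4d\alpha^2=(\alpha/\alpha_T)^2,\qquad u=\mathbb E_2\langle\sigma_e\rangle=1-\frac M{2\alpha}.$$

Then (5) becomes

$$(1-u)^2\le\frac{H(\tau)}{2\alpha^2|W|}\le1-u^2 .\tag{12}$$

Here $2\alpha^2|W|$ is the excitation energy of the Ising ferromagnet with coupling $\alpha^2$.

**Theorem 3.** *If $a<1$, then $u\le1/[d(1-a)^2]$. If $a>1$, there are $\varepsilon_a>0$ and $d_a$ such that $u\ge\varepsilon_a$ for all $d\ge d_a$ and all $L$.*

*Thus, as $d\to\infty$, the ratio in (12) tends to $1$ for $\alpha<\alpha_T$ and stays bounded away from $1$ for $\alpha>\alpha_T$. Both statements are uniform in $L$ and $\tau$.*

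The limiting quenched free energy is that of the Sherrington-Kirkpatrick model [4], whose transition is at $a=2$. The threshold $a=1$ found in [7] is therefore a different transition. It occurs in the system conditioned on the coincidence of two replicas.

*Proof.* Let $\chi(\kappa)=\ln\mathbb E\,Z(K+\kappa\alpha\mathbf 1)^{-2}$. This function is concave by Prékopa's theorem. Completing the square in (1) gives

$$\ln P_+=N\ln2+aN/2+\chi(2),\qquad\chi'(2)=-aNu/2 .\tag{13}$$

Define the normalized Ising pressure

$$I(J,h)=N^{-1}\ln\Big[2^{-N}\sum_\sigma\exp\Big(J\sum_e\sigma_e+h\sum_i\sigma_i\Big)\Big].$$

For $0\le2dJ<1$ and $h=0$, the walk bound [13] gives $\langle\sigma_e\rangle\le J/(1-2dJ)$ and a susceptibility at most $1/(1-2dJ)$. By the GHS inequality [16], the susceptibility is largest at $h=0$. Integrating,

$$I(J,h)\le\frac{dJ^2+h^2}{2(1-2dJ)} .\tag{14}$$

Put $\chi_0=-2N\ln2-aN/4$. Jensen's inequality gives

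$$\chi(\kappa)\ge\chi_0-2NI(\kappa\alpha^2,0),\qquad\text{in particular}\quad\chi(0)\ge\chi_0 .\tag{15}$$

*The case $a<1$.* By (5) and Jensen's inequality for the uniform measure on $\tau$,

$$1=\sum_\tau P(\tau)\ge P_+\sum_\tau e^{-2\alpha^2|\partial\tau|}\ge P_+2^Ne^{-aN/4}.$$

By (13), this says $\chi(2)\le\chi_0$. Take $\kappa=1+1/a>2$. Concavity and (15) give

$$-\frac{aNu}2\ge\frac{\chi(\kappa)-\chi(2)}{\kappa-2}\ge-\frac{2NI(\kappa\alpha^2,0)}{\kappa-2}.$$

Inserting (14), we get $u\le(1+a)^2/[4d(1-a)^2]$, which implies the claim.

*The case $1<a<2$.* Appendix B shows that $\chi(2)\le\chi_0-\varepsilon N$ for large $d$, with $\varepsilon>0$ depending only on $a$. Then $\chi'(2)\le[\chi(2)-\chi(0)]/2\le-\varepsilon N/2$. Hence $u\ge\varepsilon/a$.

*The case $a\ge2$.* Concavity gives $\chi(2)\ge\chi(0)+2\chi'(2)\ge\chi_0-aNu$. Combining this with (13) and (6),

$$\tfrac12a(1-u)^2\le2\ln2-a/4+au .$$

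Therefore $3/4-2u\le(2\ln2)/a\le\ln2$, so $u\ge(3/4-\ln2)/2>0$. ∎

## VI. CONCLUSIONS AND OUTLOOK

We have analyzed the HLW distribution without saddle point or mean field approximations.

* The area law predicted in [7] is true. It holds for every wall and at every temperature, so it does not detect spin glass order.
* At low temperature the leading part of $H$ is $b(\tau)\ln\alpha$, a topological quantity. For regular configurations, Eq. (7) gives the order of $-\ln P$ uniformly in volume and temperature.
* No finite range truncation of $H$, such as the one in [5], is uniformly accurate at low temperature. Take a thin rectangular loop of minus sites with two distant marked sites, and flip neither, one, or both of them. By Theorem 2(b), the mixed second difference of $H$ is $2\ln\alpha+O(1)$ for $d=2$ and $\ln\alpha+O(1)$ for $d\ge3$. For an interaction of shorter range it would vanish.
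* The mean field value $\alpha_T$ is asymptotically exact as the threshold for the Ising form of $H$.

Several questions remain open. We have neither proved nor excluded spin glass order at low temperature in any dimension. For flat walls on the torus with $1\ll\alpha\ll L$, our bounds on $H/|W|$ differ by a factor of order $\min(\alpha,L/\alpha)$, and we expect the lower one to be sharp. The binary disorder of [5] is not covered, since our proofs use log-concavity.

## APPENDIX A: GLUING UNIFORMLY IN THE VOLUME

We prove that $H\le b\ln\alpha+C|W|^3$ on the torus.

*The collar.* Take $F$ as in Sec. IV. If $|W|\ge L$, add to $F$ the non-wall bonds of one coordinate circle in each direction. Still $|F|\le C|W|$. We claim that

$$\partial\sigma\cap F=\emptyset\quad\Longrightarrow\quad\partial\sigma\cap W\text{ is a cut}.\tag{16}$$

On a plaquette that meets $W$, the set $\partial\sigma\cap W$ coincides with $\partial\sigma$, so it has an even number of bonds there. On any other plaquette it is empty. The same parity holds on the added circles. If instead $|W|<L$, each direction has a coordinate circle avoiding $W$.

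The plaquettes and one circle per direction generate all closed loops modulo 2. This proves (16).

*The comparison.* Let $K$ denote the couplings outside $W$. Let $y$ be the wall couplings in $\tilde R$, and $\xi$ those in $R$.

Define $\mathcal A'$ by two conditions for each pair $p$: all but one designated bond of $W_p$ satisfy $|y_e|\le1/|W_p|$, and $|y(W_p)|\le1/\alpha$. On $\mathcal A'$ we have $|y_e|\le2$ and $\sum_e|y_e|\le3|W|$. Moreover,

$$\gamma(\mathcal A')\ge\alpha^{-b}e^{-C|W|^2}.$$

Put $t=\sum_{e\in W}|\xi_e|+2|W|$. For $y\in\mathcal A'$, compare the terms of $\tilde R(K+t\mathbf 1_F,y)$ with those of $R(K,\xi)$.

* Suppose $\partial\sigma$ meets $F$. The shift supplies a factor at most $e^{-2\alpha t}$, so the term is at most the term of $\sigma$ in $R$.
* Otherwise, (16) gives $\partial\sigma\cap W=\partial\rho$ with $\rho$ constant on domains. Then $\alpha\sum_{e\in W}y_e\sigma_e=\alpha\sum_p\pm y(W_p)\le b$. The term is at most $e^b$ times the term of $\sigma\rho$ in $R$. Each configuration $\sigma\rho$ arises from at most $2^k$ choices of $\sigma$.

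Hence

$$\tilde R(K+t\mathbf 1_F,y)\le(1+2^ke^b)\,R(K,\xi).$$

Apply (11) at fixed $\xi$ and $y$. Then integrate over Gaussian $\xi$ and over $y\in\mathcal A'$. The result is

$$P(\tau)\ge e^{-C|W|}\,\gamma(\mathcal A')\,P_+\,\mathbb E_2\,e^{-tK(F)-t^2|F|/2}.$$

By Theorem 1, every coupling has a bounded second moment under $\mu_2$. Jensen's inequality therefore bounds the last expectation below by $e^{-C|W|^3}$. ∎

## APPENDIX B: THE WINDOW $1<a<2$

We use the following theorem of Chen [17]. Suppose $G$ is convex and $\mathbb Ee^{\lambda G(K)}<\infty$ for all $\lambda>0$. Then $\lambda\mapsto\lambda^{-1}\ln\mathbb Ee^{\lambda G(K)}$ is convex on $\mathbb R$.

Extrapolating from $\lambda=1,2$ to $\lambda=-2$, with $Z'=e^G$, gives

$$\ln\mathbb EZ'^{-2}\le-2\ln\mathbb EZ'+3\ln\frac{\mathbb EZ'^2}{(\mathbb EZ')^2}.\tag{17}$$

Let $\pi$ be the product measure on spins with magnetization $m\in(0,1/2]$. Put $U(\sigma)=2\alpha^2\sum_e\sigma_e-\ln\pi(\sigma)$. Its $\pi$-mean is

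$$\bar U=N\big[\ln2+(a-1)m^2/2+O(m^4)\big].$$

Flipping one spin changes $U$ by at most $6$, so its variance is at most $9N$. The event $U\ge\bar U-6\sqrt N$ therefore has $\pi$-probability at least $1/2$. Let $\pi'$ be $\pi$ conditioned on this event. Then

$$Z(K+2\alpha\mathbf 1)\ge\tfrac12e^{\bar U-6\sqrt N}Z',\qquad Z'=\sum_\sigma\pi'(\sigma)\,e^{\alpha\sum_eK_e\sigma_e}.$$

The function $\ln Z'$ is convex, and $\mathbb EZ'=e^{aN/8}$. Under $\pi\otimes\pi$ the overlaps are independent with mean $m^2$. Since $\pi'\le2\pi$,

$$\frac{\mathbb EZ'^2}{(\mathbb EZ')^2}\le4e^{NI(\alpha^2,h)},\qquad\tanh h=m^2 .$$

Because $2d\alpha^2=a/2<1$, the bound (14) applies. Inserting it in (17), we obtain

$$\chi(2)\le\chi_0-N\Big[(a-1)m^2-C_a\big(m^4+d^{-1}+N^{-1/2}\big)\Big],$$

where $C_a$ depends only on $a$. Choose $m$ small and then $d$ large, noting that $N\ge4^d$. The bracket is then at least some $\varepsilon>0$ depending only on $a$. ∎

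## REFERENCES

[1] S. F. Edwards and P. W. Anderson, J. Phys. F **5**, 965 (1975).

[2] Y. R. Pei, *Towards the spin-glass transition in finite dimensions via blue percolation*, arXiv:2609.22301.

[3] S. Franz, G. Parisi and F. Ricci-Tersenghi, *Replica symmetry breaking in long-range spin glasses*, arXiv:2612.47081, and references therein.

[4] E. Marinari, J.-C. Mourrat and G. Parisi, *The Edwards-Anderson model in large dimension*, arXiv:2612.39737, and references therein.

[5] F. Haake, M. Lewenstein and M. Wilkens, Phys. Rev. Lett. **55**, 2606 (1985).

[6] J.-S. Wang and R. H. Swendsen, Phys. Rev. B **37**, 7745 (1988); **38**, 9086 (1988).

[7] M. Lewenstein *et al.*, *Haake-Lewenstein-Wilkens approach to spin-glasses revisited*, arXiv:2203.02914.

[8] S. Chatterjee, *Spin glass phase at zero temperature in the Edwards-Anderson model*, arXiv:2301.04112.

[9] H. Nishimori, arXiv:2410.06466 and arXiv:2611.16765.

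[10] P. M. Aronow and P. Lopatto, *Quantitative Parisi formulas and fluctuations in the Sherrington-Kirkpatrick model*, arXiv:2609.09103.

[11] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[12] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[13] M. E. Fisher, Phys. Rev. **162**, 480 (1967).

[14] G. Pisier, in *Probability and Analysis*, Lecture Notes in Math. **1206**, 167 (Springer, 1986).

[15] D. S. Fisher and D. A. Huse, Phys. Rev. Lett. **56**, 1601 (1986); see also L.-P. Arguin, C. M. Newman, D. L. Stein and J. Wehr, J. Stat. Phys. **156**, 221 (2014).

[16] R. B. Griffiths, C. A. Hurst and S. Sherman, J. Math. Phys. **11**, 790 (1970).

[17] W.-K. Chen, *A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses*, arXiv:2311.08351, Theorem 1.
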